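\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\std{\operatorname{Std}}
\def\End{\operatorname{End}}
\def\PBT{{\bf PBT}}
\def\FQSym{{\bf FQSym}}
\def\Pp{{\bf P}}
\def\Qq{{\bf Q}}
\def\G{{\bf G}}
\def\pp{{\mathcal P}}
\def\qq{{\mathcal Q}}
\def\UU{{\mathcal U}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\lf{{\mathsf l}}
\def\rt{{\mathsf r}}

\title{The Quantum Group of Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a degenerate quantum group whose simple polynomial modules have
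binary search trees as bases, and whose diagonal matrix coefficients generate
the sylvester monoid. Its Grothendieck Hopf algebra is the dual of the
Loday-Ronco algebra, and the Gram matrices of that algebra appear as
decomposition matrices. We then show that the noncommutative plactic-like
monoids are exactly the monoids produced by this type of construction. We
classify those whose Cartan part can be generated by group-like and
skew-primitive elements. When the group-like elements are idempotent, there are
exactly five. These results answer two questions of Hivert, Novelli and Thibon.
\end{abstract}

\tableofcontents

\section{Introduction}

The plactic monoid can be reached in two ways. One may run the
Robinson-Schensted algorithm, or one may let $q$ tend to $0$ in the tensor
powers of the vector representation of $U_q(\mathfrak{gl}_N)$
(see~\cite{DJM,Ka}). The hypoplactic monoid also has two origins. It comes from
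an insertion algorithm, and Krob and Thibon showed that it is generated by the
diagonal entries of a quantum matrix at $q=0$ (see~\cite{KT4}). The simple
polynomial modules of the corresponding degenerate enveloping algebra have
quasi-ribbon tableaux as bases, and their characters are the fundamental
quasi-symmetric functions (see~\cite{KT5}).

\smallskip
Hivert, Novelli and Thibon~\cite{HNT} found a third monoid of this family. Their
sylvester monoid comes from insertion in binary search trees, and it explains
the Loday-Ronco algebra $\PBT$~\cite{LR}. Their paper ends with two questions.
Does the sylvester monoid come from a quantum group? Can the monoids of this
kind be characterized and classified?

\smallskip
Several parts of the picture are known. Cain and Malheiro defined
quasi-Kashiwara operators on words~\cite{CM1}. They recovered the sylvester and
Baxter monoids from the resulting graphs, by allowing only the isomorphisms that
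preserve an additional datum, the abstract shape~\cite{CM2}. Triangular matrix
representations of these monoids are given in~\cite{CJKM}. Priez~\cite{Pr}
studied the lattice of all the congruences which behave like the three examples
above, and which we call plactic-like. Reading~\cite{R1} described the families
of lattice congruences of the weak order that give Hopf subalgebras of $\FQSym$.
As far as we know, no quantum group was available for the sylvester monoid.

\smallskip
The first question is informal, and we give it the meaning that it has in the
work of Krob and Thibon. We ask for a bialgebra, obtained by setting $q=0$ in a
quantum group, whose diagonal coefficients generate the monoid and whose simple
modules have the corresponding tableaux as bases. The algebra
$U_q(\mathfrak{gl}_N)$ is too small for this (Note~\ref{nogo}). We enlarge its
Cartan part by one element for each positive root, with coproduct
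\begin{equation}
\Delta H_{ij}=H_{ij}\otimes K_iK_{i+1}\cdots K_{j-1}+1\otimes H_{ij}\,.
\end{equation}
At $q=0$, the simple polynomial modules are then indexed by binary trees, and
the diagonal algebra is the sylvester algebra (Theorem~\ref{main}). Tensor
product and restriction give the Hopf algebra $\PBT^*$ (Theorem~\ref{groth}).
The Loday-Ronco basis consists of the characters of certain modules with simple
socle, whose decomposition matrices are the Gram matrices studied in~\cite{HNT}
(Theorem~\ref{standard}).

\smallskip
The same construction settles the second question. The noncommutative
plactic-like monoids are exactly those obtained by enlarging the Cartan part
(Theorem~\ref{charac}). There is a continuum of them, so that an explicit list
requires a further hypothesis. The natural one is the shape of the
Drinfeld-Jimbo generators: the monoid should be the monoid of weights of a
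Cartan part generated by group-like and skew-primitive elements. We obtain three
complete lists (Theorems~\ref{class} and~\ref{five}).
\begin{itemize}
\item With coefficients in arbitrary commutative rings, one finds exactly the
lattice congruences of the weak order. They are indexed by the subword-closed
languages on two symbols.
\item With complex coefficients, one finds a ladder of monoids, indexed by the
pairs $(p,p')$ of nonnegative integers with $|p-p'|\le1$, and the free monoid.
\item With idempotent group-like elements, as at $q=0$, five monoids remain: the
hypoplactic monoid, the sylvester monoid and its mirror image, the Baxter
monoid, and one more.
\end{itemize}

\smallskip
Section~2 fixes the notation. The quantum group is built in Section~3, and
Section~4 relates its modules to $\PBT$. Section~5 deals with the other
plactic-like monoids. Section~6 states what remains open, and Section~7 contains
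two tables.

\section{Basic definitions and notations}

\subsection{Words and standardization}

The alphabet $A$ is an interval of $\ZZ$, and $A=\ZZ$ unless otherwise stated.
We write $|w|_a$ for the number of occurrences of $a$ in $w$. The family of
these numbers is the \emph{evaluation} of $w$. The subword formed by the letters
lying in an interval $I$ is $w|_I$.

An \emph{inversion} of $w$ is a pair of positions $p<p'$ with $w_p>w_{p'}$. The
permutation having the same inversions as $w$ is $\std(w)$. Inclusion of
inversion sets is the \emph{left weak order}. Its covering relations exchange
two consecutive values, whereas those of the \emph{right weak order} exchange
two neighboring entries.

A \emph{recoil} of $\sigma\in\SG_n$ is a value $j$ lying to the right of $j+1$.
A sequence of letters $c=(c_1\le\dots\le c_n)$ is \emph{$\sigma$-admissible} if
$c_j<c_{j+1}$ for every recoil $j$. The words with standardization $\sigma$ are
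exactly the words
\begin{equation}
c\sigma:=c_{\sigma(1)}\cdots c_{\sigma(n)}\,,\qquad \text{$c$ being
$\sigma$-admissible.}
\end{equation}

\subsection{Binary search trees}
\label{recall}

We use the following results of~\cite{HNT}. The \emph{sylvester congruence} is
generated by the relations
\begin{equation}
\label{sylv}
u\,ac\,v\equiv u\,ca\,v\qquad\text{if $v$ contains a letter $b$ with $a\le b<c$.}
\end{equation}
Its classes are the fibers of the map $\pp$ which sends a word to its right
strict binary search tree. The infix reading of $\pp(c\sigma)$ is $c$. Let
$\qq(w)$ be the decreasing tree of $\std(w)^{-1}$. Then
$w\mapsto(\pp(w),\qq(w))$ is a bijection onto the pairs formed by a binary
search tree and a standard decreasing tree of the same shape. The permutations
$\sigma$ for which $\pp(\sigma)$ has shape $T$ form one class. Its greatest
element for the right weak order is the canonical word $w_T$, which we use as a
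name for $T$.

Let $X_T$ be the set of the inverses of the permutations in this class. It is an
interval of the left weak order, with greatest element $w_T^{-1}$
(see also~\cite{BW}). The map sending the elements of $X_T$ to $T$ is
order-preserving onto the Tamari lattice. The shape of $\pp(w_T^{-1})$ is
denoted by $\nu(T)$.

The Hopf algebra $\FQSym$ has a basis $\G_\sigma=\sum_{\std(w)=\sigma}w$. The
elements $\Pp_T=\sum_{\sigma\in X_T}\G_\sigma$ span $\PBT$. The dual $\PBT^*$ is
the quotient of $\FQSym$ in which $\G_\sigma$ is identified with $\G_\tau$ for
$\sigma\equiv\tau$, and the class of $\G_{w_T}$ is $\Qq_T$. The composite map
$\phi:\PBT\to\PBT^*$ is a Hopf isomorphism, and
\begin{equation}
\label{gram}
\phi(\Pp_T)=\sum_U\langle\Pp_T,\Pp_U\rangle\,\Qq_U\,,\qquad
\langle\Pp_T,\Pp_U\rangle=\#\{\sigma\in X_T;\ \pp(\sigma)\text{ has shape }U\}\,.
\end{equation}

\subsection{Plactic-like monoids}

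\begin{defn}
A congruence on $\ZZ^*$, or its quotient monoid, is \emph{plactic-like} if
\begin{itemize}
\item[(P1)] $u\equiv v$ iff $u$ and $v$ have the same evaluation and
$\std(u)\equiv\std(v)$,
\item[(P2)] $u\equiv v$ implies $u|_I\equiv v|_I$ for every interval $I$.
\end{itemize}
\end{defn}

These are the two properties used in~\cite{HNT} to build a Hopf algebra from a
monoid, and they define the good monoids of~\cite{Pr}. The plactic, hypoplactic
and sylvester congruences satisfy them.

\begin{note}
\label{recoils}
If $12\equiv21$, the monoid is commutative by (P1). Otherwise, restriction to
the intervals $\{j,j+1\}$ shows that congruent permutations have the same
recoils.
\end{note}

A family of functions on words \emph{cuts out} a congruence if two words are
congruent exactly when each function takes the same value on both.

In two words with the same evaluation, we identify the $k$th occurrences of each
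letter. A pair of occurrences is \emph{discordant} if its order is not the same
in the two words. If the words differ, each of them contains a discordant pair
of neighbors, and such a pair carries two distinct letters.

\begin{lem}
\label{principle}
Consider a congruence generated by a set of exchanges of neighbors which is
stable under left and right multiplication. Consider also a family of functions
which are constant on its classes and determine the evaluation. Assume that,
whenever the functions agree on $w$ and $w'$, every discordant pair of neighbors
of $w$ can be exchanged by a defining relation. Then the family cuts out the
congruence.
\end{lem}

\begin{proof}
The exchange does not alter the values of the functions, and it decreases the
number of discordant pairs by one. We conclude by induction on this number.
\end{proof}

\subsection{Bialgebras of operators}

Let $V=\CC A$, so that the words of length $n$ form a basis of $V^{\otimes n}$.
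Let $X$ be a degree-preserving operator on $\bigoplus_nV^{\otimes n}$. We define
$\Delta X$ to act on $V^{\otimes m}\otimes V^{\otimes n}$ as $X$ does on
$V^{\otimes(m+n)}$. The map $\Delta$ is multiplicative and coassociative.

A \emph{bialgebra of operators} is a unital algebra $\UU$ of such operators
satisfying $\Delta\UU\subset\UU\otimes\UU$. It is enough to check this on
generators. The counit is the action on the empty word. A \emph{polynomial
module} is a subquotient of a finite direct sum of modules $V^{\otimes n}$.

For $X\in\UU$, let $x_{u,v}(X)$ be the coefficient of $u$ in $Xv$, and put
$x_w=x_{w,w}$. In the dual algebra $\UU^*$, one has
$x_{u,v}\,x_{u',v'}=x_{uu',vv'}$. The $x_w$ therefore form a monoid, the
\emph{diagonal monoid} of $\UU$, and they span its \emph{diagonal algebra}.

We regard functions on words as diagonal operators. The nonzero group-like ones
are the \emph{characters}, that is, the multiplicative functions with
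$g(\epsilon)=1$, where $\epsilon$ is the empty word. A function $h$ is
\emph{skew-primitive} if
\begin{equation}
h(uv)=h(u)g'(v)+g(u)h(v)
\end{equation}
for two characters $g$ and $g'$. This makes sense for values in any commutative
ring. The values of $h$ on letters are arbitrary, and
$h(w)=\sum_{w=uyv}g(u)h(y)g'(v)$, where $y$ denotes a letter. It follows that
\begin{equation}
\label{swap}
\begin{gathered}
h(u\,ac\,v)-h(u\,ca\,v)=g(u)\,\delta_{ac}\,g'(v)\,,\\
\delta_{ac}=h(c)\bigl(g(a)-g'(a)\bigr)-h(a)\bigl(g(c)-g'(c)\bigr)\,.
\end{gathered}
\end{equation}

\section{The sylvester quantum group}

\subsection{The generators}

Let $q,r\in\CC$, with the convention $0^0=1$.

\begin{defn}
The algebra $\UU_{q,r}$ is generated by the following operators, all indices
being in $A$:
\begin{align}
K_i\,w&=q^{|w|_i}\,w\,,\qquad R_i\,w=r^{|w|_i}\,w\,,\\
E_i\,w&=\sum_{w=u\,(i+1)\,v}r^{|u|_{i+1}}\,q^{|v|_i}\ u\,i\,v\,,\\
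F_i\,w&=\sum_{w=u\,i\,v}q^{|u|_{i+1}}\,r^{|v|_i}\ u\,(i+1)\,v\,,\\
H_{ij}\,w&=\Bigl(\sum_{w=u\,j\,v}q^{|v|_i+\dots+|v|_{j-1}}\Bigr)\,w
\qquad(i\le j)\,.
\end{align}
The \emph{sylvester quantum group} is $\UU_{0,r}$. We write $\GG_{q,r}$ for the
subalgebra generated by the $K_i$, $R_i$, $E_i$, $F_i$ and $H_{ii}$.
\end{defn}

Both algebras are bialgebras of operators. Indeed, $K_i$ and $R_i$ are
group-like, and
\begin{equation}
\begin{gathered}
\Delta E_i=E_i\otimes K_i+R_{i+1}\otimes E_i\,,\qquad
\Delta F_i=F_i\otimes R_i+K_{i+1}\otimes F_i\,,\\
\Delta H_{ij}=H_{ij}\otimes K_i\cdots K_{j-1}+1\otimes H_{ij}\,.
\end{gathered}
\end{equation}
Note that $H_{ii}\,w=|w|_i\,w$.

When $qr\neq0$, one can adjoin the inverses of the $K_i$ and $R_i$. The result
is generated by a group of group-like elements and by skew-primitive elements,
so it is a pointed Hopf algebra (see~\cite[Chapter 5]{Mo}). For $r=q$, the
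elements $K_{i+1}^{-1}E_i$ and $K_i^{-1}F_i$ act on $V$ as matrix units and have
the Drinfeld-Jimbo coproducts. Hence they give the usual action of
$U_q(\mathfrak{gl}_N)$, with $N=|A|$. For $r=1$ and $q=0$, the $K_i$, $E_i$ and
$F_i$ are the generators of Krob and Thibon~\cite{KT5}. Only the $H_{ij}$ with
$i<j$ are new.

\begin{note}
\label{nogo}
Some new generators are necessary. For $U_q(\mathfrak{gl}_N)$ and $a<b<c$, the
commutator $x_ax_c-x_cx_a$ commutes with $x_b$ (see~\cite{KT4}). The resulting
identity $x_{acb}+x_{bca}=x_{cab}+x_{bac}$ passes to every subalgebra, and to
every specialization in the basis of words. It fails in the sylvester algebra,
where $acb=cab$ but $bca\ne bac$.
\end{note}

From now on, $q=0$. Then $H_{ij}$ counts the occurrences of $j$ having no letter
of $[i,j)$ to their right.

\subsection{The weights}

The next lemma is a form of the description of sylvester classes by right
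precedences (see~\cite{CMR}). Its proof will be used again in Section~5.

\begin{lem}
\label{weights}
The functions $H_{ij}$ cut out the sylvester congruence.
\end{lem}

\begin{proof}
Apply~\eqref{swap} to $H_{ij}$, with $a<c$. We have $\delta_{ac}=0$ unless $c=j$
and $a\ge i$. In that case, $g'(v)=0$ as soon as $v$ contains a letter of
$[a,c)$. So $H_{ij}$ is constant on the classes.

Assume that all the $H_{ij}$ agree on $w$ and $w'$, and that $w$ is $u\,ac\,v$
or $u\,ca\,v$, where $a<c$ and $v$ has no letter in $[a,c)$. The displayed $a$
is then the last $a$. Let the displayed $c$ be the $k$th one from the right. In
any word, this occurrence follows all the letters of $[i,c)$ iff $H_{ic}\ge k$.
Now $H_{a+1,c}\ge k$ on $w$, hence on $w'$. In both words, the last $a$
therefore precedes this $c$ iff $H_{ac}\ge k$. So the pair is not discordant,
and Lemma~\ref{principle} applies.
\end{proof}

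For example, $212$ and $221$ are equal in the hypoplactic monoid, but $H_{12}$
takes the values $1$ and $0$ on them. It vanishes on both $121$ and $211$, which
are sylvester-congruent.

\subsection{Simple modules and diagonal coefficients}

\begin{thm}
\label{main}
For every $r$, the sylvester quantum group $\UU_{0,r}$ has the following
properties.
\begin{enumerate}
\item[(a)] Its simple polynomial modules $L_T$ are indexed by the binary trees
$T$ having fewer than $|A|$ right edges. The binary search trees of shape $T$
form a basis of $L_T$. The operator $E_i$ changes the first label $i+1$ in infix
order into $i$, and $F_i$ changes the last label $i$ into $i+1$. The result is
$0$ if this does not produce a binary search tree.
\item[(b)] Its diagonal monoid is the sylvester monoid, and its diagonal algebra
is the algebra of this monoid. The character of $L_T$, that is, the sum of its
diagonal coefficients, is $\Qq_T$.
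\item[(c)] If $r=0$, the map $w\mapsto\pp(w)\otimes\qq(w)$ is an isomorphism of
modules
\begin{equation}
V^{\otimes n}\ \simeq\ \bigoplus_TL_T\otimes S_T\,,
\end{equation}
where the multiplicity space $S_T$ has the standard decreasing trees of shape
$T$ as a basis. The commutant of $\UU_{0,0}$ is $\prod_T\End(S_T)$, over the
trees of size $n$ with $L_T\ne0$.
\end{enumerate}
\end{thm}

The proof rests on three lemmas, which we state in the generality needed later.
Let $\HH$ be any bialgebra of diagonal operators, and let $\UU_r(\HH)$ be the
bialgebra generated by $\GG_{0,r}$ and $\HH$. We call $\HH$ its \emph{Cartan
part}.

\begin{lem}
\label{filtration}
The elements of $\UU_r(\HH)$ never remove an inversion from a word. Hence, for
every convex subset $X$ of the left weak order on $\SG_n$, the words with
standardization in $X$ form a basis of a subquotient $D_X$ of $V^{\otimes n}$.
If $r=0$, they do not add any inversion either.
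\end{lem}

\begin{proof}
A nonzero term of $E_iw$ lowers a letter $i+1$ which has no $i$ to its right.
This removes no inversion, and it creates one for each $i+1$ to the left. The
coefficient of the term is $r^k$, where $k$ is the number of inversions created.
The case of $F_i$ is symmetric, and the other generators are diagonal. So every
upper set of the left weak order gives a submodule, and a convex set is the
difference of two upper sets.
\end{proof}

We write $D_\sigma$ when $X=\{\sigma\}$. Its basis $(c\sigma)$ is indexed by the
$\sigma$-admissible sequences $c$. On $D_\sigma$, the operators $E_i$ and $F_i$
are the quasi-Kashiwara operators of~\cite{CM1}.

\begin{lem}
\label{simple}
A nonzero $D_\sigma$ is simple, and its endomorphisms are scalars. Two nonzero
modules $D_\sigma$ and $D_\tau$ are isomorphic iff $\sigma$ and $\tau$ have the
same admissible sequences, and $h(c\sigma)=h(c\tau)$ for all these sequences $c$
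and all $h\in\HH$. An isomorphism is then given by $c\sigma\mapsto c\tau$.
\end{lem}

\begin{proof}
The only term of $E_i(c\sigma)$ which can lie in $D_\sigma$ lowers the leftmost
$i+1$. It is present iff no $i$ lies to the right of this letter. In other
words, $E_i$ lowers the first term of $c$ equal to $i+1$ when the result is
admissible, and gives $0$ otherwise. In the same way, $F_i$ raises the last term
equal to $i$. These two partial maps are inverse to each other.

They connect any two admissible sequences $c$ and $c'$. Indeed, the termwise
minimum of $c$ and $c'$ is admissible, so we may assume that $c\ge c'$ termwise
and $c\neq c'$. Let $j$ be the first index with $c_j>c'_j$. If $j>1$, then
$c_{j-1}=c'_{j-1}\le c'_j\le c_j-1$, and the middle inequality is strict when
$j-1$ is a recoil. So $c_j$ is the first term with its value, and it can be
lowered. Repeating this step leads to $c'$.

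The $H_{ii}$ separate the basis vectors of $D_\sigma$. A submodule is thus
spanned by basis vectors, and connectedness gives simplicity. For the same
reasons, a homomorphism $D_\sigma\to D_\tau$ sends $c\sigma$ to a multiple of
$c\tau$, and for an isomorphism the multiple does not depend on $c$. Finally, if
the admissible sequences are the same, the map $c\sigma\mapsto c\tau$ commutes
with $\GG_{0,r}$. It commutes with $\HH$ exactly under the stated condition.
\end{proof}

\begin{lem}
\label{diagonal}
One has $x_u=x_v$ iff $u$ and $v$ have the same evaluation and
$D_{\std(u)}\simeq D_{\std(v)}$. The distinct $x_w$ are linearly independent.

Assume that $\HH$ cuts out a noncommutative plactic-like congruence. Then two
nonzero modules $D_\sigma$ and $D_\tau$ are isomorphic iff $\sigma\equiv\tau$.
Consequently, $x_u=x_v$ iff $u\equiv v$.
\end{lem}

\begin{proof}
By Lemma~\ref{filtration}, $x_w$ is a diagonal coefficient of $D_{\std(w)}$. By
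Lemma~\ref{simple}, isomorphic modules $D_\sigma$ have the same coefficients. By
the Jacobson density theorem, the coefficients of pairwise nonisomorphic simple
modules with scalar endomorphisms are linearly independent. This proves the
first part.

If $\sigma\equiv\tau$, they have the same recoils by Note~\ref{recoils}, and
$c\sigma\equiv c\tau$ for every admissible $c$ by (P1). Hence
$D_\sigma\simeq D_\tau$. Conversely, an isomorphism gives $c\sigma\equiv c\tau$
for some $c$, because $\HH$ cuts out the congruence. Then $\sigma\equiv\tau$ by
(P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take for $\HH$ the algebra generated by the $K_i$ and the $H_{ij}$. It cuts out
the sylvester congruence by Lemma~\ref{weights}. The nonzero $D_\sigma$ are the
composition factors of $V^{\otimes n}$. By Lemma~\ref{diagonal}, their
isomorphism classes are given by the shape $T$ of $\pp(\sigma)$, and we put
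$L_T=D_{w_T}$.

Fixing $\sigma$ amounts to fixing the $\qq$-symbol. So $\pp$ is a bijection from
the basis of $D_\sigma$ to the binary search trees of shape $T$, and $c$ becomes
the infix reading. The recoils of $\sigma$ are the nodes of $T$ having a right
child, so that $L_T\neq0$ iff their number is less than $|A|$. This proves (a).

Part (b) follows from Lemma~\ref{diagonal}, since the character of $D_\sigma$ is
the image of $\G_\sigma$ under $w\mapsto x_w$. When $r=0$, the module
$V^{\otimes n}$ is the direct sum of the $D_\sigma$, and (c) follows from
Lemma~\ref{simple}.
\end{proof}

For example, on the alphabet $\{1,2\}$, the module $V^{\otimes3}$ has five
composition factors:
\begin{equation}
\underbrace{\{111,112,122,222\}}_{L_{123}}\,,\quad
\underbrace{\{212\}}_{L_{213}}\,,\quad
\underbrace{\{221\}}_{L_{231}}\,,\quad
\underbrace{\{121\}}_{L_{312}}\,,\quad
\underbrace{\{211\}}_{L_{312}}\,.
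\end{equation}

\subsection{Quantum matrices}

Let $A$ be finite and $r=0$. The $x_{u,v}$ then span a bialgebra, in which
$\Delta x_{i,j}=\sum_kx_{i,k}\otimes x_{k,j}$. It plays the role of the algebra
of functions on quantum matrices. For Kashiwara's crystals, a bialgebra of this
kind is constructed in~\cite{Sm}.

\begin{prop}
This bialgebra has a basis indexed by the pairs of binary search trees of the
same shape. It is presented by the generators $x_{i,j}$ and the following
relations, where $m$ is any monomial:
\begin{align}
x_{i,k}\,m\,x_{j,l}&=0&&\text{if exactly one of $i>j$ and $k>l$ holds,}
\label{r1}\\
x_{a,a'}\,x_{c,c'}\,m\,x_{b,b'}&=x_{c,c'}\,x_{a,a'}\,m\,x_{b,b'}
&&\text{if $a\le b<c$ and $a'\le b'<c'$.}\label{r2}
\end{align}
\end{prop}

\begin{proof}
By Theorem~\ref{main}(c), $x_{u,v}=0$ unless $\std(u)=\std(v)$. In that case,
$x_{u,v}$ is the coefficient of a module $L_T$ indexed by $(\pp(u),\pp(v))$.
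These coefficients are linearly independent by density. This gives the basis and
\eqref{r1}. In~\eqref{r2}, the two sides are either both zero or indexed by the
same pair of trees.

Conversely, \eqref{r1} kills every monomial $x_{u,v}$ with $\std(u)\ne\std(v)$.
If $\std(u)=\std(v)$, a sylvester relation applies to $u$ at given positions iff
it applies to $v$ at these positions. So \eqref{r2} identifies all the monomials
indexed by the same pair of trees.
\end{proof}

\section{Representation theory}

\subsection{The Grothendieck Hopf algebra}

Let $A=\ZZ$, $A'=\ZZ_{\le0}$ and $A''=\ZZ_{>0}$. The generators with indices in
$A'$ act on a word $w$ through $w|_{A'}$, and leave its other letters in place.
The same holds for $A''$. We thus get two commuting subalgebras, which are the
sylvester quantum groups of $A'$ and $A''$.

These three alphabets are infinite, so that the three Grothendieck groups of
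polynomial modules have a basis $[L_T]$ indexed by all binary trees. We identify
them. Restriction to the two subalgebras then defines a coproduct.

\begin{thm}
\label{groth}
With tensor product and restriction, the Grothendieck group is a Hopf algebra,
and $[L_T]\mapsto\Qq_T$ is an isomorphism onto the integral span of the $\Qq_T$
in $\PBT^*$.
\end{thm}

\begin{proof}
The module $D_\sigma\otimes D_\tau$ is $D_X$, where $X$ is the set of
permutations $uv$ with $\std(u)=\sigma$ and $\std(v)=\tau$. Its class is
$\sum_{\rho\in X}[D_\rho]$, and this is the rule for the product
$\G_\sigma\G_\tau$.

A $\sigma$-admissible sequence consists of $k$ terms in $A'$ followed by $n-k$
terms in $A''$, and there is no condition at the junction. So the restriction of
$D_\sigma$ is
\begin{equation}
\bigoplus_{k=0}^nD_{\sigma|_{[1,k]}}\boxtimes D_{\std(\sigma|_{[k+1,n]})}\,,
\end{equation}
and this is the rule for the coproduct of $\G_\sigma$. The map
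$\G_\sigma\mapsto[D_\sigma]$ therefore respects both operations. By
Lemma~\ref{diagonal}, it identifies exactly the congruent permutations.
\end{proof}

\subsection{Standard modules and the Gram matrices}

The Gram matrices of $\PBT$ become unitriangular after their columns are
permuted by $\nu$. This was proved in~\cite{HNT}, where it led to a conjecture
on the Cartan invariants of a tower of algebras. We do not discuss that
conjecture. For the quantum group, the same matrices are decomposition matrices.

\begin{defn}
The \emph{standard module} of a binary tree $T$ is $W_T=D_{X_T}$.
\end{defn}

\begin{thm}
\label{standard}
Let $A=\ZZ$.
\begin{enumerate}
\item[(a)] The class of $W_T$ is $\phi(\Pp_T)$. Thus $L_U$ occurs in $W_T$ with
multiplicity $\langle\Pp_T,\Pp_U\rangle$, and the standard modules form a basis
of the Grothendieck group.
\item[(b)] The module $W_T\otimes W_{T'}$ has a filtration whose quotients are
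the $W_U$ such that $\Pp_U$ occurs in $\Pp_T\Pp_{T'}$.
\item[(c)] If $r\ne0$, the socle of $W_T$ is the simple module $L_{\nu(T)}$. In
particular, $W_T$ is indecomposable.
\end{enumerate}
\end{thm}

\begin{proof}
The composition factors of $W_T$ are the $D_\sigma$ with $\sigma\in X_T$. So (a)
follows from~\eqref{gram} and from the unitriangularity just recalled.

We have $W_T\otimes W_{T'}=D_X$, where $X$ is the support of $\Pp_T\Pp_{T'}$ on
the basis $\G_\sigma$. This set is the union of the $X_U$ named in (b). A linear
extension of the Tamari order on these trees $U$ gives the filtration, by
Lemma~\ref{filtration}.

Let us prove (c). Since $\kappa=w_T^{-1}$ is the greatest element of $X_T$, the
module $D_\kappa\simeq L_{\nu(T)}$ is a submodule of $W_T$. We show that every
nonzero submodule $N$ contains $\kappa$.

Let $\sigma\in\SG_n$, and let $s_i\sigma$ be obtained by exchanging the values
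$i$ and $i+1$. If $i$ is to the left of $i+1$, then
$F_iE_i\,\sigma=\sigma+r\,s_i\sigma$ and $H_{i,i+1}\,\sigma=\sigma$. Otherwise,
both operators kill $\sigma$. Hence
\begin{equation}
\partial_i=r^{-1}(F_iE_i-H_{i,i+1})
\end{equation}
sends $\sigma$ to $s_i\sigma$ if this adds an inversion, and to $0$ otherwise.

Every composition factor of $N$ contains a vector having the evaluation of
$12\cdots n$. The $H_{ii}$ act diagonally, so $N$ contains a nonzero linear
combination $\xi$ of elements of $X_T$. Choose $\sigma$ in the support of $\xi$
with as few inversions as possible. Write $\kappa=s_{i_k}\cdots s_{i_1}\sigma$,
where each step adds an inversion. The operator
$\partial_{i_k}\cdots\partial_{i_1}$ sends $\sigma$ to $\kappa$. It sends any
other element of the support to $0$, or to a permutation different from $\kappa$
with at least as many inversions. Such a permutation is not in $X_T$, so it
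vanishes in $W_T$. The image of $\xi$ is thus a nonzero multiple of $\kappa$.
\end{proof}

For example, $X_{4213}$ is the chain $2143<3142<3241$. The composition factors
of $W_{4213}$ are $L_{4213}$, $L_{3412}$ and $L_{3241}$, the last one being the
socle when $r\ne0$.

\section{The other plactic-like monoids}

In this section, $A=\ZZ$ and $r$ is arbitrary.

\subsection{A characterization}

For a function $h$ and an interval $I$, put $h^I(w)=h(w|_I)$. A Cartan part
$\HH$ is \emph{stable} if it is closed under all the maps $h\mapsto h^I$. This
condition provides the subalgebras attached to subintervals of the alphabet,
which were used for restriction in Section~4. The sylvester Cartan part is
stable.

\begin{thm}
\label{charac}
A quotient of $\ZZ^*$ is a noncommutative plactic-like monoid iff it is the
diagonal monoid of $\UU_r(\HH)$ for some stable $\HH$.

One can then choose $\HH$ so that it cuts out the congruence. For any such
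choice, the simple polynomial modules are indexed by the classes of
permutations, and the diagonal algebra is the algebra of the monoid. The
Grothendieck Hopf algebra is the quotient of $\FQSym$ by the congruence.
\end{thm}

\begin{proof}
Let $\equiv$ be noncommutative and plactic-like. Let $\HH$ be generated by the
functions $1_C^I$, where $1_C$ is the indicator function of a class $C$ and $I$
is an interval. It is stable. It is a bialgebra, since a class has finitely many
factorizations and $\Delta1_C^I=\sum_{C'C''=C}1_{C'}^I\otimes1_{C''}^I$. By (P2),
it cuts out $\equiv$. All the remaining assertions of this direction follow from
Lemma~\ref{diagonal} and from the proof of Theorem~\ref{groth}.

Conversely, let $\HH$ be stable, and write $u\equiv v$ when $x_u=x_v$. This is a
congruence, and it satisfies (P1) by Lemma~\ref{diagonal}. On the alphabet
$\ZZ$, two permutations have the same admissible sequences iff they have the
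same recoils. In particular, $12\not\equiv21$.

By (P1), it is enough to check (P2) for permutations $\sigma\equiv\tau$. Let
$\sigma'$ and $\tau'$ be their standardized restrictions to a nonempty interval
$J$ of values. They have the same recoils. Let $c'$ be $\sigma'$-admissible, and
let $I$ be the smallest interval containing its terms. Place $c'$ at the indices
in $J$, and complete it by distinct letters below and above $I$. This gives a
$\sigma$-admissible sequence $c$. For $h\in\HH$, Lemma~\ref{simple} yields
\begin{equation}
h(c'\sigma')=h^I(c\sigma)=h^I(c\tau)=h(c'\tau')\,.
\end{equation}
Hence $D_{\sigma'}\simeq D_{\tau'}$, that is, $\sigma'\equiv\tau'$.
\end{proof}

\begin{note}
\label{continuum}
There is a continuum of plactic-like monoids. Take infinitely many permutations
$\pi_1,\pi_2,\ldots$, none of which is a pattern of another (see~\cite{SB}), and
a set $\Sigma$ of indices. Allow the exchange $u\,ac\,v\equiv u\,ca\,v$ when
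$\std(v|_{[a,c)})$ contains a pattern $\pi_j$ with $j\in\Sigma$. This condition
is preserved by multiplication and by restriction to an interval containing $a$
and $c$, and it depends only on the standardization. So it defines a
plactic-like congruence. Now consider the permutation formed by $1$, then its
greatest letter, then $\pi_k$ shifted by $1$. It is alone in its class iff
$k\notin\Sigma$. Hence the congruence determines $\Sigma$.
\end{note}

\subsection{Monoids attached to languages}

A set $\LL$ of words in two symbols $\lf$ and $\rt$ is a \emph{closed language}
if it is nonempty and contains all the subsequences of its elements. By Higman's
lemma~\cite{Hi}, it is described by finitely many forbidden subsequences. For
letters $a<c$ and words $u,v$, the \emph{side word} is
\begin{equation}
\omega_{ac}(u,v)=\rt^{|v|_a}\ \Bigl(\prod_{a<b<c}\lf^{|u|_b}\,\rt^{|v|_b}\Bigr)\
\lf^{|u|_c}\,,
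\end{equation}
the product being taken in increasing order of $b$.

\begin{defn}
The congruence $\equiv_\LL$ is generated by the exchanges
$u\,ac\,v\equiv u\,ca\,v$ such that $a<c$ and $\omega_{ac}(u,v)\notin\LL$.
\end{defn}

On permutations, these are the translational and insertional congruences of
Reading~\cite{R1}. For example, $\{\epsilon\}$ gives the hypoplactic monoid,
$\lf^*$ the sylvester monoid, and $\lf^*\cup\rt^*$ the Baxter monoid~\cite{Gi}.
Bounding the length of the words gives the congruences of~\cite{NRT}, and
bounding the number of symbols $\rt$ gives the twist congruences of~\cite{Pi}.

For a permutation $\sigma$ and values $x<y$, let $\omega_\sigma(x,y)$ record
whether $x+1,\dots,y-1$ are to the left or to the right of $y$. When $x$ and $y$
are neighbors, it is the side word of their exchange. We say that the pair
$(x,y)$ is \emph{visible} in $\sigma$ if $\omega_\sigma(x,y)\in\LL$. In that
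case, all the pairs $(z,y)$ with $x\le z<y$ are visible.

\begin{lem}
\label{visible}
The congruence $\equiv_\LL$ is plactic-like. If $\sigma\equiv_\LL\tau$, a pair
which is visible in $\sigma$ is visible in $\tau$ and is not discordant. In
particular, $u\,ac\,v\equiv_\LL u\,ca\,v$ iff $\omega_{ac}(u,v)\notin\LL$.
\end{lem}

\begin{proof}
Multiplying an exchange by a word can only insert symbols in its side word.
Restricting it to an interval makes it trivial or leaves its side word
unchanged, whence (P2).

In $\std(u\,ac\,v)$, consider the labels lying between those of the displayed
$a$ and $c$. In increasing order, they belong to the later $a$'s, to the
intermediate letters, and to the earlier $c$'s. So an exchange and its
standardization have the same side word. Two neighbors of $\std(w)$ that come
from equal letters have an empty side word, and $\epsilon\in\LL$. Hence the
defining exchanges of $w$ and of $\std(w)$ correspond to each other, which
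gives (P1).

Let $(x,y)$ be visible. Its order and the word $\omega_\sigma(x,y)$ can be
changed only by exchanging a pair $(z,y)$ with $x\le z<y$. Such a pair is
visible, so its exchange is not a defining relation. The remaining assertions
follow.
\end{proof}

\subsection{The classification}

We now determine the monoids which are cut out by a Cartan part with group-like
and skew-primitive generators. We first allow arbitrary coefficients.

\begin{thm}
\label{class}
For a noncommutative plactic-like congruence, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] It is cut out by characters and skew-primitive functions with values
in commutative rings.
\item[(ii)] For $a<c$, the validity of $u\,ac\,v\equiv u\,ca\,v$ depends only on
$a$, $c$ and the evaluations of $u$ and $v$.
\item[(iii)] It induces a lattice congruence of the right weak order on every
$\SG_n$.
\item[(iv)] It is equal to $\equiv_\LL$ for a unique closed language $\LL$.
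\end{enumerate}
\end{thm}

\begin{proof}
Formula~\eqref{swap} shows that (i) implies (ii). The uniqueness in (iv) follows
from Lemma~\ref{visible}.

\smallskip
\emph{From (iv) to (iii), and from (iii) to (ii).} The \emph{arc} of an exchange
of neighbors $x<y$ is $(x,y,\omega_\sigma(x,y))$. A subarc is obtained by
shrinking the interval $[x,y]$ and keeping the corresponding factor of the side
word. Reading proved that the lattice congruences are exactly the equivalences
generated by the exchanges whose arcs lie outside a set closed under subarcs,
and that no other exchange then relates congruent permutations
\cite[Section 4]{R3}. This gives the first implication. It also gives the second
one, by (P1), because the arc of a standardized exchange depends only on $a$,
$c$ and the evaluations of $u$ and $v$.

\smallskip
\emph{From (ii) to (iv).} For a word $\omega$ of length $n-2$ in $\lf$ and
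$\rt$, choose a permutation $u\,1n\,v$ with side word $\omega$. Put $\omega$ in
$\LL$ if $u\,1n\,v\not\equiv u\,n1\,v$. By (ii), the choice does not matter. By
noncommutativity, $\epsilon\in\LL$.

Consider now a permutation $u\,xy\,v$, with $x<y$ and side word $\omega$. If it
is congruent to $u\,yx\,v$, then $\omega\notin\LL$, by restriction to $[x,y]$.
Conversely, assume that some subsequence $\omega'$ of $\omega$ is not in $\LL$.
By (P1), the exchange is valid when one keeps only $x$, $y$ and the letters
which give $\omega'$. Multiply on the left and on the right by the other letters
of $u$ and $v$, and reorder by (ii). This gives $u\,xy\,v\equiv u\,yx\,v$.
Hence $\LL$ is closed, and an exchange in a permutation is valid for $\equiv$
iff its side word is not in $\LL$. In particular, $\sigma\equiv_\LL\tau$ implies
$\sigma\equiv\tau$.

Suppose that the converse fails. Choose $\sigma\equiv\tau$ in $\SG_n$ with
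$\sigma\not\equiv_\LL\tau$, first with $n$ minimal, and then with as few
discordant pairs as possible. By (P1) and (P2), their restrictions to $[1,n-1]$
are congruent for $\equiv_\LL$, and so are their restrictions to $[2,n]$. By
Lemma~\ref{visible}, no discordant pair other than $(1,n)$ is visible in
$\sigma$ or in $\tau$. On the other hand, a discordant pair of neighbors of
$\sigma$ or of $\tau$ must be visible there, since exchanging it would otherwise
give a smaller counterexample. So $(1,n)$ is the only discordant pair of
neighbors, both in $\sigma$ and in $\tau$, and it is visible.

For $1<z<n$, the pair $(z,n)$ is then visible, so it is not discordant. Nor is
$(1,z)$, because $1$ and $n$ are neighbors in both permutations. Let $\sigma'$
be obtained from $\sigma$ by exchanging $1$ and $n$. A pair of neighbors of
$\sigma'$ which is discordant with $\tau$ would avoid $1$ and $n$, so it would
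be a discordant pair of neighbors of $\sigma$. Hence $\sigma'=\tau$, and
$\sigma\equiv\sigma'$ contradicts the visibility of $(1,n)$. The two congruences
therefore agree on permutations, and on all words by (P1).

\smallskip
\emph{From (iv) to (i).} For $x<y$, take indeterminates $s_z$ for $x<z\le y$ and
$t_z$ for $x\le z<y$. Define characters by $g(z)=s_z$ and $g'(z)=t_z$ on these
letters, with value $1$ on the others. Every monomial is of the form
$g(u)g'(v)$, and it determines the word $\omega_{xy}(u,v)$. As $\LL$ is closed,
the monomials whose word is not in $\LL$ span an ideal $J_{xy}$. Put
\begin{equation}
\label{universal}
h_{xy}(w)=\sum_{w=u\,y\,v}g(u)g'(v)\ \in\ \CC[s,t]/J_{xy}\,.
\end{equation}
This function is skew-primitive. In~\eqref{swap}, one has $\delta_{ac}=0$ for
$a<c$, unless $c=y$ and $a\ge x$. In that case, $\omega_{ac}(u,v)$ is a suffix
of $\omega_{xy}(u,v)$. So $h_{xy}$ is constant on the classes of $\equiv_\LL$.

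We apply Lemma~\ref{principle} to the $h_{xy}$ and the $H_{yy}$. Assume that
they agree on $w$ and $w'$. Assume also that $w$ is $u\,ac\,v$ or $u\,ca\,v$,
that the displayed pair is discordant, and that
$\omega=\omega_{ac}(u,v)\in\LL$. Call $Y$ the displayed occurrence of $c$. The
terms of $h_{xc}$ are distinguished by their degree in $s_c$. Hence, if the term
of $Y$ is nonzero for one of the two words, it is the same monomial for both.

If $a+1<c$, the term of $Y$ in $h_{a+1,c}(w)$ is nonzero, since its word is a
suffix of $\omega$. So each letter of $(a,c)$ occurs equally often on each side
of $Y$ in $w$ and in $w'$. In one of the two words, the displayed $a$ precedes
$Y$, so that at most $|v|_a$ letters $a$ follow $Y$. For this word, the term of
$Y$ in $h_{ac}$ is nonzero, since its word is again a suffix of $\omega$. Its
degree in $t_a$ is at most $|v|_a$. In the other word, more than $|v|_a$ letters
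$a$ follow $Y$, which is a contradiction.
\end{proof}

The plactic monoid is not in this list. It fails (ii), since $2431\equiv4231$
but $2413\not\equiv4213$. It is covered by Theorem~\ref{charac} only.

\medskip
Let us return to complex coefficients. A \emph{run} of a word is a maximal block
of equal symbols. For $p,p'\ge0$ with $|p-p'|\le1$, let $\LL_{p,p'}$ consist of
$\epsilon$, of the words beginning with $\lf$ which have at most $p$ runs, and
of the words beginning with $\rt$ which have at most $p'$ runs. This is a closed
language.

\begin{thm}
\label{five}
Consider the noncommutative plactic-like congruences which are cut out by
complex characters and skew-primitive functions.
\begin{enumerate}
\item[(a)] They are the congruences attached to the languages $\LL_{p,p'}$,
together with equality.
\item[(b)] All the characters involved can be taken idempotent exactly for the
five languages
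\begin{equation}
\{\epsilon\}\,,\qquad\lf^*\,,\qquad\rt^*\,,\qquad\lf^*\cup\rt^*\,,\qquad
\lf^*\rt^*\,.
\end{equation}
\item[(c)] If, in addition, each skew-primitive function must satisfy
$\Delta h=h\otimes g'+1\otimes h$, only the sylvester congruence remains.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{class}, the congruence is $\equiv_\LL$ for some $\LL$.

\smallskip
(a) Over a field, the vanishing of $g(u)\delta_{ac}g'(v)$ depends only on the
sets of letters of $u$ and $v$. By Lemma~\ref{visible}, $\LL$ is therefore
stable under repetition of a symbol, and it is determined by its alternating
words. Let $p$ and $p'$ be the suprema of the lengths of those which begin with
$\lf$ and with $\rt$, taken to be $0$ when there are none. Deleting a first
symbol gives $p\le p'+1$ and $p'\le p+1$. So $\LL=\LL_{p,p'}$, or else $\LL$
contains all words and the congruence is equality.

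Conversely, for these languages, the ideals $J_{xy}$ are generated by squarefree
monomials. They are thus radical, and the complex points of $\CC[s,t]/J_{xy}$
separate its elements. It is enough to evaluate the
functions~\eqref{universal} at these points.

\smallskip
(b) Let $g$ and $g'$ take their values in $\{0,1\}$, and put $u=v=ac$
in~\eqref{swap}. If $g(ac)g'(ac)\ne0$, both characters equal $1$ on $a$ and $c$,
so that $\delta_{ac}=0$. This exchange is therefore always valid. Its side word
is $\rt\lf$, whence $p'\le1$. This leaves the five languages of the statement.

To realize them, let $N(y;J,I)$ count the occurrences of $y$ having no letter of
$J$ to their left and no letter of $I$ to their right. It is skew-primitive,
with idempotent characters. We use the $H_{xy}$ and the functions
\begin{equation}
\begin{gathered}
H'_{xy}=N\bigl(x;(x,y],\emptyset\bigr)\,,\qquad
B_{xy}=N\bigl(y;(x,y],[x,y)\bigr)\qquad(x<y)\,,\\
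Z_{xzy}=N\bigl(y;(z,y],[x,z)\bigr)\qquad(x\le z<y)\,.
\end{gathered}
\end{equation}
By~\eqref{swap}, an exchange can alter $H_{xy}$, $H'_{xy}$, $B_{xy}$ or
$Z_{xzy}$ only if its side word lies in $\lf^*$, $\rt^*$, $\{\epsilon\}$ or
$\lf^*\rt^*$, respectively. In view of Lemma~\ref{principle}, it remains to see
that these functions and the evaluation determine the order of two neighbors
$a<c$ whose side word $\omega=\omega_{ac}(u,v)$ lies in the language.

If $\omega\in\lf^*$, the $H_{xy}$ do so, by the proof of Lemma~\ref{weights}.
Reversing both the words and the alphabet, the $H'_{xy}$ do so if
$\omega\in\rt^*$. If $\omega=\epsilon$, the pair consists of the last $a$ and
the first $c$, no intermediate letter occurs, and $B_{ac}$ gives the order.

Finally, let $\omega=\lf^i\rt^j$ with $i,j>0$. The pair again consists of the
last $a$ and the first $c$. Let $z$ be the greatest letter of $(a,c)$ occurring
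in $u$. Then $u$ has no letter in $(z,c]$ and $v$ has none in $(a,z)$, so that
$Z_{a+1,z,c}=1$. In any word satisfying this equality, the last $a$ precedes the
first $c$ iff $Z_{azc}=1$. The five families are listed in Table~\ref{tab5}.

\smallskip
(c) When $g=1$, the validity of an exchange does not depend on $u$. Since
$ac\not\equiv ca$, we get $\lf\in\LL$. Since the exchange with $u=v=ac$ is
valid, so is the one with $u=\epsilon$ and $v=ac$, whose side word is $\rt$.
Hence $\LL=\lf^*$. The converse is Lemma~\ref{weights}.
\end{proof}

\begin{note}
The functions $h^I$ are skew-primitive whenever $h$ is, so the families above
can be made stable. By Theorem~\ref{charac}, each monoid of Theorem~\ref{five}
thus has a quantum group generated by group-like and skew-primitive elements.
Part (c) shows that the sylvester monoid is forced by the shape of the coproduct
of the $H_{ij}$.

The language $\LL_{2,2}$ gives the congruence of generic
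rectangulations~\cite{R2}. For $\lf^*\rt^*$, the least elements of the classes
are the permutations avoiding the vincular pattern $3\text{-}41\text{-}2$. Their
mirror images are the plane permutations, which are counted by the semi-Baxter
numbers~\cite{BGRR}.
\end{note}

\section{Conclusion}

The sylvester monoid arises from a quantum group in the same sense as the
hypoplactic monoid. Binary search trees give the bases of the simple modules,
the sylvester correspondence decomposes tensor space, and the two natural bases
of $\PBT\simeq\PBT^*$ are the standard and the simple characters. Every
noncommutative plactic-like monoid has such an interpretation, and those which
are cut out by generators of Drinfeld-Jimbo shape can be listed.

Two limits of these results should be stated. First, $\UU_{q,r}$ is defined by
its action on tensors. We have a presentation of the dual bialgebra for $q=r=0$,
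but no presentation of $\UU_{q,r}$ by Serre-type relations. Second, the lists of
Section~5 depend on the hypothesis made on the Cartan part, and
Note~\ref{continuum} shows that no countable list can exist without a
hypothesis. It would be interesting to find a wider class of generators which
admits the plactic monoid and still leads to a classification.

\section{Tables}

Table~\ref{tab5} describes the five monoids of Theorem~\ref{five}(b). Each
family of functions also includes the $H_{yy}$. The last column gives the number
of simple modules in degrees $1$ to $5$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
monoid & language & $u\,ac\,v\equiv u\,ca\,v$ when & functions & simple modules\\
\hline
hypoplactic & $\{\epsilon\}$ & $v$ meets $[a,c)$ or $u$ meets $(a,c]$ & $B$ &
$1,2,4,8,16$\\
sylvester & $\lf^*$ & $v$ meets $[a,c)$ & $H$ & $1,2,5,14,42$\\
its mirror & $\rt^*$ & $u$ meets $(a,c]$ & $H'$ & $1,2,5,14,42$\\
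Baxter & $\lf^*\cup\rt^*$ & $v$ meets $[a,c)$ and $u$ meets $(a,c]$ & $H,H'$ &
$1,2,6,22,92$\\
semi-Baxter & $\lf^*\rt^*$ & $b\in v$, $b'\in u$, $a\le b<b'\le c$ & $H,H',Z$ &
$1,2,6,23,104$
\end{tabular}
\caption{\label{tab5}The five monoids with idempotent group-like elements.}
\end{table}

Table~\ref{tabW} lists the standard modules of degree $4$ which are not simple.
The composition factors follow the order of the chain $X_T$, so that the last
one is the socle when $r\neq0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
$T$ & $X_T$ & composition factors of $W_T$\\
\hline
$3124$ & $1324<2314$ & $L_{3124},\ L_{2314}$\\
$3412$ & $1423<2413<3412$ & $L_{4123},\ L_{4213},\ L_{3412}$\\
$4123$ & $1243<1342<2341$ & $L_{4123},\ L_{3412},\ L_{2341}$\\
$4213$ & $2143<3142<3241$ & $L_{4213},\ L_{3412},\ L_{3241}$\\
$4231$ & $4132<4231$ & $L_{4312},\ L_{4231}$\\
$4312$ & $1432<2431<3421$ & $L_{4312},\ L_{4231},\ L_{3421}$
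\end{tabular}
\caption{\label{tabW}Standard modules of degree $4$.}
\end{table}

\end{document}
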